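\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the \texorpdfstring{$X$}{X}--Positive Mass Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $X$--positive mass theorem of Mantegazza and Oronzio, with both of its rigidity statements, without using any other positive mass theorem and without solving any equation on a noncompact manifold. We cut off the end and close it up to a flat slab, obtaining a compact manifold on which a level set inequality holds. The mass appears as minus the total curvature created by the cut--off, and the Poincar\'e inequality absorbs the error.
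\end{abstract}

\maketitle

\section{The \texorpdfstring{$X$}{X}--ADM mass and the statement of the theorem}

All metrics and vector fields are smooth. We write $\nabla$, $\Delta$, $\Ric$, $\RR$ and $d\mu$ for the Levi--Civita connection, Laplacian, Ricci tensor, scalar curvature and volume measure of the metric under consideration. Repeated indices are summed. The following two notions are taken from~\cite{MO}.

\begin{definition}
A complete Riemannian $3$--manifold $(M,g)$ without boundary is {\em asymptotically flat} if it has a single end, which carries coordinates $x$ ranging over the exterior of a ball of $\R^3$ such that $g_{ij}-\delta_{ij}=O_2(|x|^{-\tau})$ for some $\tau>1/2$. For large $r$, we let $M_r$ be the compact domain $M\setminus\{|x|>r\}$.
\end{definition}

Here $v=O_l(|x|^{-a})$ means that the partial derivatives of $v$ of each order $j\leqslant l$ are $O(|x|^{-a-j})$.

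\begin{definition}[$X$--ADM mass]
A vector field $X$ on $M$ is {\em admissible} if $X^i=O_1(|x|^{-1-\tau_0})$, with $\tau_0>1/2$, in one such chart. When $\RR+2\dive X$ is integrable, the {\em $X$--ADM mass} is the finite limit
\begin{equation}\label{mass}
m_X=\frac1{16\pi}\lim_{r\to+\infty}\int_{\{|x|=r\}}(\partial_jg_{ij}-\partial_ig_{jj}+2X^i)\,\frac{x^i}{|x|}\,d\sigma_{\mathrm{eucl}}\,.
\end{equation}
\end{definition}

We fix this chart and, lowering one of the two exponents, take $\tau_0=\tau$. Our purpose is to give a short and self--contained proof of the main result of~\cite{MO}.

\begin{theorem}[$X$--positive mass theorem, Mantegazza--Oronzio]\label{main}
Let $X$ be an admissible vector field on a connected, orientable, complete, asymptotically flat $3$--manifold $(M,g)$, and suppose that:
\begin{itemize}
\item[$(a)$] $\RR+2\dive X\in L^1(M,g)$;
\item[$(b)$] $\RR_X^{(k)}=\RR+2\dive X-(1+1/k)|X|^2\geqslant0$ for some $k\in\R\setminus(-2,0]$;
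\item[$(c)$] $H_2(M;\Z)$ has no nonzero spherical class.
\end{itemize}
Then $m_X\geqslant0$. When $m_X=0$, the following hold.
\begin{enumerate}
\item If $k\neq-2$, then $X\equiv0$ and $(M,g)$ is isometric to $(\R^3,g_{\mathrm{eucl}})$.
\item If $k=-2$, then $X=\nabla f$ for a smooth function $f$, and $(M,e^{-f}g)$ is isometric to $(\R^3,g_{\mathrm{eucl}})$.
\end{enumerate}
\end{theorem}

For manifolds satisfying $(c)$, this contains the classical positive mass theorem~\cite{SY79,Witten} ($X=0$), its weighted version~\cite{BO} ($X$ a gradient) and the mass--charge inequality~\cite{GH} ($X$ equal to $\pm2$ times the electric field). The earlier approaches are of three kinds.
\begin{itemize}
\item[$\circ$] Mantegazza and Oronzio~\cite{MO}, extending~\cite{AMO}, construct a Green's function for the operator $\mathcal L_X=\Delta-\frac12\nabla_X$ and expand it at the pole and at infinity. They then prove a monotonicity formula and compare its limit with $m_X$ by means of the Willmore inequality.
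\item[$\circ$] McCormick~\cite{McC}, and then Oronzio~\cite{Or}, solve elliptic equations in weighted spaces to produce a conformal metric, to which they apply the classical positive mass theorem and its rigidity statement. Their results hold in every dimension and without $(c)$, but they take the case $X=0$ as an input.
\item[$\circ$] In related earlier work, Vassal~\cite{Vassal} defined a mass for asymptotically flat Weyl connections and proved its positivity by Witten's spinor method.
\end{itemize}
The link with Weyl geometry is given by the following connection on $1$--forms and its scalar curvature:
\begin{equation}\label{weyl}
\D\alpha=\nabla\alpha+\tfrac12\big(X^\flat\otimes\alpha+\alpha\otimes X^\flat-\alpha(X)\,g\big)\,,\qquad \Sc=\RR+2\dive X-\tfrac12|X|^2\,.
\end{equation}
We regard these formulas simply as definitions. Assumption $(b)$ gives
\begin{equation}\label{Sk}
\Sc=\RR_X^{(k)}+\frac{k+2}{2k}\,|X|^2\geqslant0\,.
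\end{equation}

Our proof uses the level set method of Stern~\cite{Stern}, which was adapted to manifolds with boundary in~\cite{BS} and to bands in~\cite{HKKZ}. Bray, Kazaras, Khuri and Stern~\cite{BKKS} applied it to asymptotically linear harmonic functions, recovering the mass from boundary and geodesic curvature terms on large cylinders. The drift equation and the modified Hessian appear in~\cite{BHKKZ} for divergence--free fields. The treatment of $\dive X$ through a tangential divergence and the use of $(c)$ to control spheres in level sets follow~\cite{MO}. Cutting off the metric at a large radius goes back to Schoen and Yau~\cite{SY81}, and closing up the end to a torus is due to Lohkamp~\cite{Lohkamp}. In those two works, conformal deformations serve to keep the scalar curvature nonnegative.

The new point here is that the sign of the curvature need not be restored after the cut--off. The Hessian term of the following Stern--type inequality already controls the error.

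\begin{theorem}\label{ineq}
Let $X$ be a vector field on a compact, orientable Riemannian $3$--manifold $(N,g)$ with boundary, and suppose that:
\begin{itemize}
\item[$(i)$] near $\partial N$, we have $X=0$ and $g$ is the product of a flat metric on $\partial N$ with an interval;
\item[$(ii)$] every embedded $2$--sphere in the interior of $N$ bounds a compact domain in the interior of $N$.
\end{itemize}
If $u\in C^\infty(N)$ solves $\mathcal L_Xu=0$ and is locally constant on $\partial N$, then
\begin{equation}\label{stern}
\int_N\frac{|\D du|^2}{|\nabla u|}\,d\mu+\int_N\Sc\,|\nabla u|\,d\mu\leqslant0\,,
\end{equation}
where the quotient is understood to be zero at the critical points of $u$.
\end{theorem}

We will apply~\eqref{stern} to a manifold made of $M_r$, where $\Sc\geqslant0$, and of a cut--off region, where the integral of $\Sc$ is close to $-16\pi m_X$. By the Poincar\'e inequality, the first term in~\eqref{stern} pays for replacing $|\nabla u|$ with its average on that region, and $m_X\geqslant0$ follows. We therefore need no weighted spaces, no asymptotic expansions and no elliptic estimates uniform in $r$.

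Section~\ref{sec:slab} constructs the compact manifold and the function $u$. Section~\ref{sec:ineq} proves Theorem~\ref{ineq} and a flatness criterion, and Section~\ref{sec:proof} deduces Theorem~\ref{main}.

\section{The compact manifold \texorpdfstring{$N_r$}{Nr} and the Dirichlet problem for \texorpdfstring{$\mathcal L_X$}{LX}}\label{sec:slab}

Let $(M,g)$ and $X$ be as in Theorem~\ref{main}. Fix a smooth function $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For large $r$, let $(g_r,X_r)$ coincide with $(g,X)$ on $M_r$ and be given elsewhere by
\[
(g_r)_{ij}=\delta_{ij}+\psi(|x|/r)\,(g_{ij}-\delta_{ij})\,,\qquad X_r=\psi(|x|/r)\,X\,.
\]
Set $A_r=[-3r,3r]^3\setminus\{|x|<r\}$. Let $N_r$ be obtained from $M_r\cup A_r$ by identifying, through translations, the two faces $\{x^1=\pm3r\}$ and the two faces $\{x^2=\pm3r\}$. It is a compact, connected, orientable manifold bounded by the two tori $\{x^3=\pm3r\}$. The pair $(g_r,X_r)$ descends to $N_r$ and satisfies condition $(i)$ of Theorem~\ref{ineq}.

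\begin{lemma}\label{spheres}
The manifold $N_r$ satisfies condition $(ii)$ of Theorem~\ref{ineq}.
\end{lemma}

\begin{proof}
A closed embedded surface bounds a compact domain exactly when its homology class mod $2$ is zero. Make the given sphere transverse to the sphere $\partial M_r$, then cut and cap it repeatedly along innermost discs of $\partial M_r$. Each such operation splits a sphere into two spheres, preserves the total homology class and removes an intersection circle. So it suffices to treat a sphere $\Sigma$ disjoint from $\partial M_r$.

If $\Sigma\subseteq M_r$, then it is null--homologous in $M$ by $(c)$, hence also in the retract $M_r$ of $M$. Otherwise, we may view $\Sigma$ in the flat slab $\mathbb T^2\times[-3r,3r]$, where it bounds a compact domain because $\pi_2(\mathbb T^2)=0$. This domain either misses the ball $\{|x|\leqslant r\}$ or contains it. In the second case we replace the ball with $M_r$.
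\end{proof}

On $(N_r,g_r)$, let $u_r$ be the smooth solution of the Dirichlet problem
\[
\mathcal L_{X_r}u_r=0\,,\qquad u_r=\pm\lambda\quad\text{on }\{x^3=\pm3r\}\,,
\]
where $\lambda>0$. It exists by the Fredholm alternative, since the maximum principle gives uniqueness. The Lipschitz function $w_r=|\nabla u_r|$ is not identically zero on $A_r$, because $A_r$ joins the two boundary tori. We can thus choose $\lambda=\lambda(r)$ so that $w_r$ has Euclidean average $1$ on $A_r$:
\begin{equation}\label{normal}
\int_{A_r}(w_r-1)\,dx=0\,.
\end{equation}

\section{An integral inequality}\label{sec:ineq}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Put $Y=X/2$ and $w=|\nabla u|$. On the open set $N_*=\{w>0\}$, let $Q=\dive(\nabla w+wY)$ and $\nu=\nabla u/w$. There, $\KK$, $\mathrm h$ and $\HH$ denote the Gauss curvature, second fundamental form and mean curvature of the level sets $\Sigma$ of $u$, and we split $Y=Y^\top+y\,\nu$ into tangential and normal parts. We argue in three steps.

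\medskip

\noindent\textbf{Step~1.} {\em On $N_*$ we have}
\begin{equation}\label{identity}
2wQ=|\D du|^2+w^2\big(\Sc-2\KK-2\dive_\Sigma Y^\top\big)\,.
\end{equation}
The equation for $u$ reads $\Delta u=g(Y,\nabla u)=wy$. As $\Delta u=w\HH+\partial_\nu w$, we get $\partial_\nu w=w(y-\HH)$. The Bochner formula, the traced Gauss equation, the block decomposition of $\nabla du$ and the derivative of the equation give, in this order,
\begin{align*}
w\Delta w&=|\nabla du|^2-|\nabla w|^2+w^2\Ric(\nu,\nu)+w\,\partial_\nu\Delta u\,,\\
2\Ric(\nu,\nu)&=\RR-2\KK+\HH^2-|\mathrm h|^2\,,\\
w^2|\mathrm h|^2&=|\nabla du|^2-2|\nabla w|^2+w^2(y-\HH)^2\,,\\
\partial_\nu\Delta u&=g(Y,\nabla w)+w\,g(\nabla_\nu Y,\nu)=g(Y,\nabla w)+w\big(\dive Y-\dive_\Sigma Y^\top-\HH y\big)\,.
\end{align*}
Insert the last three lines into twice the first one and add $2w\dive(wY)$. Since $\HH^2-(y-\HH)^2-2\HH y=-y^2$, the result is
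\[
2wQ=|\nabla du|^2+4w\,g(Y,\nabla w)+w^2\big(\RR+4\dive Y-y^2-2\KK-2\dive_\Sigma Y^\top\big)\,.
\]
On the other hand, squaring the definition~\eqref{weyl} of $\D du$ gives
\[
|\D du|^2=|\nabla du|^2+4w\,g(Y,\nabla w)+w^2\big(2|Y|^2-y^2\big)\,.
\]
Subtracting, and recalling that $\Sc=\RR+4\dive Y-2|Y|^2$, we obtain~\eqref{identity}.

\medskip

\noindent\textbf{Step~2.} {\em The function $Q$ is integrable on $N_*$, and $\int_{N_*}Q\,d\mu\leqslant0$.}\\
For $\varepsilon\in(0,1)$, consider the smooth functions $w_\varepsilon=(w^2+\varepsilon^2)^{1/2}$ and $Q_\varepsilon=\dive(\nabla w_\varepsilon+w_\varepsilon Y)$. Near $\partial N$, take Euclidean coordinates with $\partial_3$ normal to the boundary. Along $\partial N$ we have $u_1=u_2=0$ and $u_{33}=-u_{11}-u_{22}=0$, so $\partial_3w_\varepsilon=0$. Hence $\int_NQ_\varepsilon\,d\mu=0$.

Since $|\nabla w_\varepsilon|\leqslant|\nabla du|\,w/w_\varepsilon$, the Bochner formula yields
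\[
w_\varepsilon\Delta w_\varepsilon=|\nabla du|^2-|\nabla w_\varepsilon|^2+\Ric(\nabla u,\nabla u)+g(\nabla\Delta u,\nabla u)\geqslant-Cw\,,
\]
and therefore $Q_\varepsilon\geqslant-C(w/w_\varepsilon+w_\varepsilon)$, with constants independent of $\varepsilon$. In particular, $Q_\varepsilon\geqslant-C\varepsilon$ on $N\setminus N_*$. On $N_*$, the functions $Q_\varepsilon$ are uniformly bounded below and converge pointwise to $Q$ as $\varepsilon\to0$. Fatou's lemma proves the claim.

\medskip

\noindent\textbf{Step~3.} {\em Integration over the level sets.}\\
By Sard's theorem, almost every $t$ is a regular value not attained on $\partial N$, so that $\Sigma_t=\{u=t\}$ is a closed orientable surface (possibly empty). No component of $\Sigma_t$ is a sphere. Otherwise $u$ would be constant on the domain given by $(ii)$, by the maximum principle, and $t$ would not be regular. Hence $\chi(\Sigma_t)\leqslant0$.

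By Step~2, the function $2Q-\Sc w-|\D du|^2/w$ has integrable positive part on $N_*$, so the coarea formula applies to it. Using~\eqref{identity}, the divergence theorem on $\Sigma_t$ and the Gauss--Bonnet theorem, we find
\[
\int_{N_*}\Big(2Q-\Sc w-\frac{|\D du|^2}{w}\Big)\,d\mu=-2\int_\R\int_{\Sigma_t}\big(\KK+\dive_\Sigma Y^\top\big)\,d\sigma\,dt=-4\pi\int_\R\chi(\Sigma_t)\,dt\geqslant0\,.
\]
Together with $\int_{N_*}Q\,d\mu\leqslant0$, this gives~\eqref{stern}.
\end{proof}

We record two elementary properties of $\D$. Let $\alpha$ be a smooth $1$--form. First, $\D\alpha$ and $\nabla|\alpha|$ vanish almost everywhere on $\{\alpha=0\}$, since the gradient of a locally Lipschitz function vanishes almost everywhere on its zero set. Second, \eqref{weyl} gives $\D\alpha(\,\cdot\,,\alpha^\sharp)=\frac12\big(d|\alpha|^2+|\alpha|^2X^\flat\big)$, whence
\begin{equation}\label{kato}
\big|\nabla|\alpha|+\tfrac12|\alpha|X\big|\leqslant|\D\alpha|\qquad\text{almost everywhere.}
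\end{equation}
The equality case of Theorem~\ref{main} will rest on the next statement.

\begin{proposition}\label{flat}
Let $(M,g)$ and $X$ be as in Theorem~\ref{main}. Suppose that, for every large $s$, the interior of $M_s$ carries a smooth $1$--form $\alpha\not\equiv0$ with $\D\alpha=0$ and $\Sc\,\alpha=0$. Then $\Sc\equiv0$, $X=\nabla f$ for some $f\in C^\infty(M)$, and $(M,e^{-f}g)$ is isometric to $(\R^3,g_{\mathrm{eucl}})$.
\end{proposition}

\begin{proof}
The interior of $M_s$ is connected, so the $\D$--parallel form $\alpha$ has no zeros. Thus $\Sc=0$ there and, by~\eqref{kato}, $X=\nabla f$ with $f=-2\log|\alpha|$. By the usual formulas for a conformal change, $\widetilde g=e^{-f}g$ has Levi--Civita connection $\D$ and scalar curvature $e^f\Sc=0$. Having a nonzero parallel $1$--form, $\widetilde g$ is locally the product of a line and a surface. Being scalar--flat, it is then flat.

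Rescale each $\alpha$ so that $f$ vanishes at a fixed point. The functions $f$ obtained for different $s$ then agree, and they define a function on $M$. This function is bounded, because $|\nabla f|=O(|x|^{-1-\tau})$. Hence $(M,\widetilde g)$ is a complete flat manifold $\R^3/\Gamma$ with cubic volume growth. A nontrivial element of $\Gamma$ has no fixed points, so it acts as a nonzero translation on some line. The group it generates has a slab as fundamental domain, and the volume growth would be at most quadratic. Therefore $\Gamma$ is trivial.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We return to $N_r$, $u_r$ and $w_r$. The norms, the measure $d\mu$, the connection $\D$ and the function $\Sc$ now refer to $(g_r,X_r)$, so on $M_r$ they are those of $(g,X)$. The letter $C$ stands for constants independent of $r$. By Theorem~\ref{ineq},
\begin{equation}\label{start}
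E_r+\int_{M_r}\Sc\,w_r\,d\mu\leqslant-\int_{A_r}\Sc\,w_r\,d\mu\,,\qquad\text{where}\quad E_r=\int_{N_r}\frac{|\D du_r|^2}{w_r}\,d\mu<+\infty\,.
\end{equation}
Both terms on the left of the inequality are nonnegative, by~\eqref{Sk}. Moreover, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\int_\Omega|\D du_r|\,d\mu\leqslant\Big(E_r\int_\Omega w_r\,d\mu\Big)^{1/2}\qquad\text{for every measurable }\Omega\subseteq N_r\,.
\end{equation}

\begin{lemma}\label{positivity}
We have
\[
\limsup_{r\to+\infty}\Big(E_r+\int_{M_r}\Sc\,w_r\,d\mu\Big)\leqslant16\pi m_X\,.
\]
In particular, $m_X\geqslant0$.
\end{lemma}

\begin{proof}
On $A_r$, the decay assumptions give
\[
|g_r-\delta|+r|\partial g_r|+r^2|\partial^2g_r|+r|X_r|+r^2|\partial X_r|\leqslant Cr^{-\tau}\,.
\]
Hence $d\mu=(1+O(r^{-\tau}))\,dx$ and, by the coordinate expression of the scalar curvature,
\[
\Sc=\partial_i\big(\partial_j(g_r)_{ij}-\partial_i(g_r)_{jj}+2X_r^i\big)+O(r^{-2-2\tau})=O(r^{-2-\tau})\,.
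\]
The vector field in parentheses vanishes near the faces of the cube, and on $\{|x|=r\}$ it is the one appearing in~\eqref{mass}. Put $\eta=r^{1/2-\tau}$, which tends to zero. The Euclidean divergence theorem shows that
\begin{equation}\label{total}
-\int_{A_r}\Sc\,d\mu=\int_{\{|x|=r\}}(\partial_jg_{ij}-\partial_ig_{jj}+2X^i)\,\frac{x^i}{|x|}\,d\sigma_{\mathrm{eucl}}+O(\eta^2)=16\pi m_X+o(1)\,.
\end{equation}

The set $A_r=rA_1$ is a dilation of a fixed connected Lipschitz domain, so the $L^1$ Poincar\'e inequality holds on it with constant $Cr$. Using~\eqref{normal}, then~\eqref{kato} and~\eqref{CS}, we obtain
\begin{align*}
\Big|\int_{A_r}\Sc\,(w_r-1)\,d\mu\Big|&\leqslant Cr^{-1-\tau}\int_{A_r}|\nabla w_r|\,d\mu\leqslant Cr^{-1-\tau}\int_{A_r}\big(|\D du_r|+r^{-1-\tau}w_r\big)\,d\mu\\
&\leqslant Cr^{-1-\tau}\big(r^{3/2}E_r^{1/2}+r^{2-\tau}\big)=C\big(\eta E_r^{1/2}+\eta^2\big)\leqslant\eta E_r+C\eta\,.
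\end{align*}
Inserting this and~\eqref{total} into~\eqref{start} gives
\[
(1-\eta)\Big(E_r+\int_{M_r}\Sc\,w_r\,d\mu\Big)\leqslant16\pi m_X+o(1)\,.\qedhere
\]
\end{proof}

The inequality of Theorem~\ref{main} is now proved. For the equality case, we need to know that $du_r$ does not tend to zero on compact sets.

\begin{lemma}\label{lower}
For every large $s$ and all $r\geqslant2s$, we have $1\leqslant C\big(\int_{M_{2s}}w_r\,d\mu+E_r\big)$.
\end{lemma}

\begin{proof}
For $\theta\in\SSS^2$, let $I_\theta$ be the part of the ray $\{\rho\theta:\rho\geqslant s\}$ inside the cube $[-3r,3r]^3$, and set
\[
W(\theta)=\max_{I_\theta}w_r\,,\qquad e(\theta)=\int_{I_\theta}\frac{|\D du_r|^2}{w_r}\,\rho^2\,d\rho\,.
\]
On $I_\theta$, the metric $g_r$ is comparable to the Euclidean one and $|X_r|\leqslant C\rho^{-1-\tau}$, uniformly in $r$ and $s$. For almost every $\theta$, inequality~\eqref{kato} and the Cauchy--Schwarz inequality give
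\[
W-\min_{I_\theta}w_r\leqslant C\int_{I_\theta}\big(|\D du_r|+\rho^{-1-\tau}w_r\big)\,d\rho\leqslant C(We/s)^{1/2}+Cs^{-\tau}W\leqslant\tfrac12W+e\,,
\]
provided $s$ is large. Since $A_r\subseteq\{|x|\leqslant6r\}$, the normalization~\eqref{normal} implies $1\leqslant C\int_{\SSS^2}W\,d\theta$. Consequently,
\[
1\leqslant C\int_{\SSS^2}\Big(\min_{I_\theta}w_r+e\Big)\,d\theta\leqslant C\Big(\int_{\{s\leqslant|x|\leqslant2s\}}w_r\,d\mu+E_r\Big)\,.\qedhere
\]
\end{proof}

Assume now that $m_X=0$, fix a large $s$ and let $\Omega=M_{2s}$. By Lemma~\ref{positivity}, both $E_r$ and $\int_\Omega\Sc\,w_r\,d\mu$ tend to zero as $r\to+\infty$. By Lemma~\ref{lower}, the numbers $c_r=\int_\Omega w_r\,d\mu$ then stay bounded away from zero. In view of~\eqref{CS}, the forms $\alpha_r=du_r/c_r$ satisfy
\[
\int_\Omega|\alpha_r|\,d\mu=1\,,\qquad\int_\Omega|\D\alpha_r|\,d\mu\leqslant(E_r/c_r)^{1/2}\to0\,,\qquad\int_\Omega\Sc\,|\alpha_r|\,d\mu\to0\,.
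\]
On $\Omega$, the difference $\D-\nabla$ is a fixed smooth operator of order zero, so the $\alpha_r$ are bounded in $W^{1,1}(\Omega)$. By Rellich's theorem, along some sequence $r\to+\infty$ they converge in $L^1(\Omega)$ to a form $\alpha\not\equiv0$, with $\Sc\,\alpha=0$ and $\D\alpha=0$ in the sense of distributions. The last equation expresses all first derivatives of $\alpha$ linearly in terms of $\alpha$, with smooth coefficients. By iteration, $\alpha$ is smooth in the interior of $\Omega$.

Proposition~\ref{flat} now gives $\Sc\equiv0$, $X=\nabla f$ and an isometry of $(M,e^{-f}g)$ with $(\R^3,g_{\mathrm{eucl}})$. This proves statement~(2). If $k\neq-2$, the coefficient $(k+2)/(2k)$ in~\eqref{Sk} is positive, so $\Sc\equiv0$ forces $X\equiv0$. Then $f$ is constant, and statement~(1) follows. The proof of Theorem~\ref{main} is complete.\qed

\begin{remark}
Assumption $(a)$ was needed only for the existence of the limit~\eqref{mass}. Assumption $(c)$ entered only in Lemma~\ref{spheres}, and only for embedded spheres. The argument does not remove it; for the theorem without $(c)$, see~\cite{McC,Or}.
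\end{remark}

\end{document}
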